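# Computing stable models: worst-case estimates for clauses of unbounded length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the number of stable models of a propositional logic program with $n$ atoms, and the time needed to list them, without bounding the length of its clauses. If each clause has at most $t-1$ negated literals, $t\ge3$, there are at most $(2-1.1/t)^n$ stable models. If each clause has at most one negated literal, we find the exact maximum, which is at most $3^{n/3}$. An arbitrary program with $dn$ clauses, $d\ge2$, has at most $2^{n-\Omega(n/\log d)}$ stable models. Each bound comes with a randomized listing algorithm of matching running time, up to a polynomial factor.

## 1 Introduction

Lonc and Truszczyński [LT02] gave the first algorithms for computing stable models [GL88] that provably beat exhaustive search. Their main results concern *$t$-programs*, whose clauses have at most $t$ literals, head included. They list all stable models in time $O(m\alpha_t^n)$, where $m$ is the size of the program, $n$ is the number of atoms, and $2-\alpha_t$ is of order $2^{-t}$. For 2-programs they obtain the optimal base $3^{1/3}$. For arbitrary programs they obtain $O(m2^n/\sqrt n)$.

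Later work lowered the base for 3-programs to $1.6701$ [LT06]. The monotone local search of Fomin, Gaspers, Lokshtanov and Saurabh [FGLS16] gives $2-1/t$ for minimal models of $t$-CNF formulas, and hence for $t$-programs. Gaspers and Lee [GL17] obtained $1.6627$ for minimal hitting sets of rank 3. Gurumukhani et al. [GKP+26] proved an optimal bound for 3-CNF formulas whose lightest models have weight $n/2$, counting those lightest models.

In this paper we remove the bound on clause length. The *width* of a clause is the number of atoms that occur in its head or under negation. Positive body literals are not counted. Every $t$-program has width at most $t$. We prove three results.

1. For every $t\ge3$, a program of width at most $t$ has at most $(2-1.1/t)^n$ stable models. This improves the base $2-1/t$ even for $t$-programs.
2. The maximum number of stable models of a program of width at most 2 equals the maximum for 2-programs. Thus the sharp bound of [LT02] survives arbitrary positive bodies. The argument of [FGLS16] gives the base $1.5$ for this class.
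3. An arbitrary program with $dn$ clauses, $d\ge 2$, has at most $2^{n-\Omega(n/\log d)}$ stable models. For programs of polynomial size, this replaces the saving of $\sqrt n$ in [LT02] by $2^{\Omega(n/\log n)}$.

For $t=4$ and $t=5$ we tune the first result further. The bases are as follows.

| $t$ | [LT02] | [FGLS16] | this paper | lower bound [LT02] |
|---|---|---|---|---|
| 4 | 1.9276 | 1.75 | 1.7175 | 1.6618 |
| 5 | 1.9660 | 1.8 | 1.7733 | 1.7114 |

The counting bounds also hold for disjunctive programs. For those, we show that the saving in the third result has the optimal order.

We use several ideas of others. The random initial choice in Section 4 is monotone local search [FGLS16]. Sharing one model fractionally among several branches is close in spirit to the linear program of [GKP+26]. The shortening of clauses in Section 6 follows Schuler [Sch05] and Calabro, Impagliazzo and Paturi [CIP06]. The disjunctive lower bound adapts a construction of Lecomte and Ramakrishnan [LR26].

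## 2 Preliminaries

We represent a clause $C$ by two sets of atoms. The set $C^+$ contains the head atoms and the negated body atoms. The set $C^-$ is the positive body. The width of $C$ is $|C^+|$, and the width of a program is the largest width of its clauses.

A set of atoms $X$ *violates* $C$ if $C^-\subseteq X$ and $C^+\cap X=\emptyset$. A *model* violates no clause. A model is *minimal* if no proper subset of it is a model.

Every stable model $M$ of a program $P$ is a minimal model. Indeed, a model $N\subseteq M$ of $P$ satisfies the reduct $P^M$, and so $N=M$. The same argument applies to answer sets of disjunctive programs. We therefore bound the number of minimal models.

The following observation drives our algorithms.

**Proposition 1.** Let $M$ be a minimal model and let $X\subseteq M$. If $X$ is a model, then $X=M$. If $X$ violates a clause $C$, then $C^+$ contains an atom of $M\setminus X$.

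*Proof.* The first claim is minimality. For the second, $C^-\subseteq X\subseteq M$, and $M$ does not violate $C$. So $M$ meets $C^+$, while $X$ does not. ∎

We write $\log$ for the binary logarithm. The notation $O^*$ hides factors polynomial in the size of the program.

## 3 A high-level view of the algorithms

Our algorithms are built from the following template. An atom outside $X$ is called *undecided*.

```
sample(P)
(1)  choose an initial set X of atoms
(2)  while X violates some clause C do
(3)      add a random nonempty subset of C+ to X, or abort
(4)  output X
```

An instantiation specifies the distributions used in lines (1) and (3). They may depend on labels attached to the undecided atoms.

**Proposition 2.** Suppose a polynomial-time randomized procedure outputs at most one set per run, and outputs each minimal model of $P$ with probability at least $p$. Then $P$ has at most $1/p$ minimal models. If $P$ is nondisjunctive, its stable models can be listed in time $O^*(1/p)$, with probability at most $2^{-n}$ of missing one.

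*Proof.* The events of outputting different sets are disjoint, which gives the bound.

For the algorithm, make $\lceil 2n/p\rceil$ independent runs and keep the outputs that pass the linear-time stability test. A fixed stable model is missed with probability at most $e^{-2n}$, and there are at most $2^n$ of them. ∎

The usual branching on a violated clause is wasteful when a model contains several atoms of $C^+$, since the model is then found in several branches. We exploit this overlap. Atoms that occur in the clause but are not chosen are relabelled, which makes them less likely to be chosen later.

## 4 Programs of width $t$

Call a pair of reals $(\delta,\lambda)$ *admissible for $t$* if $0<\delta\le1/t$, $\lambda\ge1$, and

$$
(1+\delta)^f-(1-\delta)^f+(t-f)\delta\le\lambda^f\qquad(f=1,\dots,t). \tag{1}
$$

Note that (1) also holds for $f=0$. Fix $t\ge3$ and an admissible pair, and put

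$$\beta=1+\lambda-2\delta .$$

Every undecided atom is either *fresh* or *marked*. In line (1), each atom is independently placed in $X$ with probability $(1-2\delta)/\beta$, and declared fresh with probability $\lambda/\beta$.

In line (3), suppose $C^+$ contains $f$ fresh atoms. It then contains at most $t-f$ marked atoms. We make exactly one of the following moves.

- For each set $S$ of fresh atoms of $C^+$ with $|S|$ **odd**, with probability $2\delta^{|S|}\lambda^{-f}$ add $S$ to $X$.
- For each marked atom $a\in C^+$, with probability $\delta\lambda^{-f}$ add $a$ to $X$.
- With the remaining probability, abort.

Afterwards, all atoms of $C^+$ that are still undecided become marked. Since

$$\sum_{|S|\text{ odd}}2\delta^{|S|}=(1+\delta)^f-(1-\delta)^f,$$

condition (1) guarantees that the first two kinds of moves have total probability at most 1.

**Lemma 3.** Let $P$ have width at most $t$. Consider a state with current set $X$, fresh atoms $U$ and marked atoms $W$. From this state, each minimal model $M\supseteq X$ is output with probability at least

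$$\omega=\lambda^{-|U|}(2\delta)^{|M\cap U|}\,\delta^{|M\cap W|}.$$

*Proof.* We use induction on the number of undecided atoms. If $X$ is a model, then $X=M$ is output with probability $1\ge\lambda^{-|U|}=\omega$.

Otherwise, let $C$ be the violated clause selected by the procedure. Put $f=|C^+\cap U|$ and $j=|M\cap C^+\cap U|$.

Suppose $j\ge1$, and let $S$ be an odd subset of $M\cap C^+\cap U$. After $S$ is added, there are $f$ fewer fresh atoms, and $j-|S|$ atoms of $M$ have changed from fresh to marked. By induction, $M$ is then output with probability at least

$$\omega\,\lambda^f(2\delta)^{-j}\delta^{\,j-|S|}.$$

The move has probability $2\delta^{|S|}\lambda^{-f}$, so it contributes at least $2^{1-j}\omega$. A set of $j\ge1$ elements has exactly $2^{j-1}$ odd subsets. Their contributions add up to at least $\omega$.

Suppose $j=0$. By Proposition 1, $C^+$ contains a marked atom $a\in M$. After $a$ is added, induction gives probability at least $\omega\lambda^f/\delta$. The move has probability $\delta\lambda^{-f}$, so it contributes at least $\omega$. ∎

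**Proposition 4.** If $P$ has width at most $t$, the procedure outputs each minimal model with probability at least $\beta^{-n}$.

*Proof.* Sum the bound of Lemma 3 over the initial sets $X\subseteq M$. This gives

$$
\sum_{X\subseteq M}\Big(\frac{1-2\delta}{\beta}\Big)^{|X|}\Big(\frac\lambda\beta\Big)^{n-|X|}\lambda^{-(n-|X|)}(2\delta)^{|M\setminus X|}
=\beta^{-n}\big((1-2\delta)+2\delta\big)^{|M|}=\beta^{-n}.\qquad∎
$$

It remains to find good admissible pairs.

**Lemma 5.** For every $t\ge3$, the pair $\delta=0.95/t$, $\lambda=1+0.8/t$ is admissible.

*Proof.* Fix $1\le f\le t$. Put $y=f/t$, $u=1/t$ and $a_i=\binom fi t^{-i}$. The left side of (1) equals

$$0.95+0.95y+2\sum_{i\ge3,\ i\text{ odd}}0.95^i a_i .$$

For $i\ge3$ we have $a_{i+2}\le a_i/20$. So the last term is at most $2\cdot0.95^3\cdot\frac{20}{19}a_3\le1.81a_3$.

The right side of (1) is at least $1+0.8y+0.64a_2+0.512a_3$. It therefore suffices to show

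$$D:=0.05-0.15y+0.64a_2-1.32a_3\ge0 .$$

If $f=1$, then $a_2=a_3=0$ and $y\le1/3$, so $D\ge0$.

If $f\ge2$, then $0\le u\le y/2$, $a_2=y(y-u)/2$ and $a_3=a_2(y-2u)/3$. Hence

$$D=0.05-0.15y+\tfrac12y(y-u)\big(0.64-0.44(y-2u)\big).$$

For fixed $y$, this is a concave function of $u$. Its values at the two endpoints are

$$
\begin{aligned}
u=0:&\quad(1-y)(0.05-0.1y+0.22y^2),\\
u=y/2:&\quad0.05-0.15y+0.16y^2 .
\end{aligned}
$$

Both quadratics have negative discriminant, and $y\le1$. Thus $D\ge0$. ∎

The pair in Lemma 5 gives $\beta=2-1.1/t$. Slightly better pairs for $t=4,5$ are verified below. The entries are the two sides of (1), with the left side rounded up and the right side rounded down.

| $t,\ \delta,\ \lambda$ | side | $f=1$ | $f=2$ | $f=3$ | $f=4$ | $f=5$ |
|---|---|---|---|---|---|---|
| $4,\ 0.235,\ 1.1875$ | left | 1.175 | 1.41 | 1.6710 | 1.9839 | |
| | right | 1.1875 | 1.4101 | 1.6745 | 1.9885 | |
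| $5,\ 0.19,\ 1.1533$ | left | 1.14 | 1.33 | 1.5338 | 1.7649 | 2.0377 |
| | right | 1.1533 | 1.3301 | 1.5340 | 1.7691 | 2.0403 |

Propositions 2 and 4 now give the following two theorems. Let $\beta_4=1.7175$, $\beta_5=1.7733$, and $\beta_t=2-1.1/t$ for the other integers $t\ge3$.

**Theorem 6.** For every $t\ge3$, there is a randomized algorithm that lists the stable models of a nondisjunctive program of width at most $t$ in time $O^*(\beta_t^n)$.

**Theorem 7.** For every $t\ge3$, a program of width at most $t$ has at most $\beta_t^n$ minimal models, and hence at most $\beta_t^n$ stable models.

## 5 Programs of width 2

For width 2, a finer labelling gives an exact result. This class includes all nondisjunctive programs with at most one negated literal per clause.

Let $h(n,k)$ be the largest product of $k$ positive integers with sum at most $n$, where $h(n,0)=1$. Put $g_n=\max_k h(n,k)$. Then $g_1=1$, and for $n\ge2$,

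$$
g_n=\begin{cases}
3^{n/3}&n\equiv0\pmod3,\\
4\cdot3^{(n-4)/3}&n\equiv1\pmod3,\\
2\cdot3^{(n-2)/3}&n\equiv2\pmod3.
\end{cases}
$$

This is the Moon–Moser bound for maximal independent sets in graphs [MM65].

**Theorem 8.** There is a randomized algorithm that lists the stable models of a nondisjunctive program of width at most 2 in time $O^*(3^{n/3})$.

**Theorem 9.** The minimal models $M$ of a program of width at most 2 satisfy

$$\sum_M\frac1{h(n,n-|M|)}\le1 .$$

In particular, there are at most $g_n$ stable models, and at most $h(n,k)$ of them have exactly $k$ false atoms. Both bounds are attained.

*Proof of both theorems.* Start with $X=\emptyset$ and give each atom $a$ the weight $w_a=1$. In line (3), proceed as follows.

- If $C^+=\emptyset$, abort.
- If $C^+=\{a\}$, add $a$ to $X$.
- If $C^+=\{a,b\}$, add $a$ with probability $w_b/(w_a+w_b)$, and add $b$ otherwise. The atom that is not added receives the weight $w_a+w_b$.

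The weights of the undecided atoms are always positive integers with sum at most $n$.

Fix a minimal model $M$ with $k$ false atoms. We claim that, from any state with $X\subseteq M$, it is output with probability at least

$$\omega=\frac1{h(n,k)}\prod_{c\notin M}w_c .$$

We use induction on $|M\setminus X|$. If $X$ is a model, then $X=M$ is output, and $\omega\le1$ by the definition of $h$. Otherwise, Proposition 1 leaves two cases for the selected clause $C$.

**Case 1.** $C^+\subseteq M$. Every possible move keeps $X$ inside $M$ and leaves the weights outside $M$ unchanged. The claim follows by induction.

**Case 2.** $C^+=\{a,b\}$, with $a\in M$ and $b\notin M$. We add $a$ with probability $w_b/(w_a+w_b)$. This move multiplies $\omega$ by the reciprocal of that number, so the claim again follows.

Initially $\omega=1/h(n,k)\ge1/g_n$. Summing over $M$ proves the inequality of Theorem 9, and Proposition 2 gives Theorem 8.

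For sharpness we use the programs of [LT02]. Split the atoms into $k\ge1$ groups whose sizes have product $h(n,k)$. Include $a\leftarrow\mathbf{not}(b)$ for all distinct $a,b$ in the same group, and $a\leftarrow a$ for each singleton group. The stable models are the sets that omit exactly one atom of each group. For $k=0$, make every atom a fact. ∎

## 6 The general case

We now drop the bound on the width as well. For a fixed $k\ge3$, call a clause *wide* if its width exceeds $k$.

**Proposition 10.** Let $k\ge3$ and $\beta=2-1.1/k$. If $P$ has at most $r$ wide clauses, a polynomial-time randomized procedure outputs each minimal model with probability at least

$$\beta^{-n}(1-\beta^{-k})^r .$$

*Proof.* We use induction on $n+r$. If no clause is wide, apply Proposition 4 with the pair of Lemma 5.

Otherwise, choose a wide clause $C$ and a set $B\subseteq C^+$ of $k$ atoms. Continue recursively after one of two operations.

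- With probability $\beta^{-k}$, make all atoms of $B$ false. That is, delete the clauses whose positive bodies meet $B$, and remove the atoms of $B$ from the other clauses and from the universe.
- With probability $1-\beta^{-k}$, replace $C$ by the clause $C_1$ with $C_1^+=B$ and $C_1^-=\emptyset$.

Let $M$ be a minimal model. If $M\cap B=\emptyset$, then $M$ is still a minimal model after the first operation. That operation removes $k$ atoms and creates no wide clause.

If $M\cap B\ne\emptyset$, then $M$ is a model after the second operation. It is minimal there because $C_1$ implies $C$. That operation removes one wide clause.

In either case, the probability of the operation times the inductive bound is $\beta^{-n}(1-\beta^{-k})^r$. ∎

**Theorem 11.** Let $d\ge2$. A program with $n$ atoms and at most $dn$ clauses has at most $2^{n-\Omega(n/\log d)}$ stable models. As $d\to\infty$, it has at most

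$$2^n\exp\Big(-(0.55-o(1))\frac n{\log d}\Big).$$

For nondisjunctive programs, a randomized algorithm lists them within the same bounds, up to a polynomial factor.

*Proof.* For $k\ge3$ we have $(1-0.55/k)^k>1/2$. Hence $\beta^{-k}\le2^{1-k}\le1/4$. Also, $-\ln(1-x)\le1.5x$ for $0\le x\le1/4$. The reciprocal of the probability in Proposition 10 is therefore at most

$$2^n\exp\big(-0.55n/k+3dn\,2^{-k}\big). \tag{2}$$

Take the least $k\ge3$ with $2^k\ge12kd$. Then $k=O(\log d)$, and (2) is at most $2^ne^{-0.3n/k}$.

For the second bound, take $k=\lceil\log d+2\log\log d\rceil$. The positive term in the exponent of (2) is then at most $3n/(\log d)^2$. Proposition 2 completes the proof. ∎

The next theorem shows how much room is left.

**Theorem 12.** Suppose $d\to\infty$ and $\log d=o(n^{1/3})$. Among the programs with $n$ atoms and at most $dn$ clauses, there are:

1. a nondisjunctive program with at least $2^{\,n-O(n\log\log d/\log d)}$ stable models;
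2. a disjunctive program with at least $2^n\exp\big(-(2+o(1))n/\log d\big)$ answer sets.

*Proof.* For (1), put $s=\lfloor\frac12\log d\rfloor$ and use the construction of [LT02]. Split the atoms into groups of $2s+1$, and make the leftover atoms facts. Within each group, include every clause

$$a\leftarrow\mathbf{not}(b_1),\dots,\mathbf{not}(b_s)$$

on distinct atoms. Each atom heads at most $\binom{2s}{s}\le d$ clauses. Each group has $\binom{2s+1}{s}\ge2^{2s+1}/(2s+2)$ stable models. Multiplying over the groups gives the claim.

For (2), we adapt the distinct-labels test of [LR26]. Put $b=\lfloor\frac12\log(d/2)\rfloor$ and $q=\lfloor n/b\rfloor$, so that $q>2b$ for large $n$. Form blocks $0,\dots,q-1$ of $b$ atoms each, and make the leftover atoms facts. If block $i$ contains $v_i$ true atoms, give it the label $(i+v_i)\bmod q$. We require the labels to be distinct.

Two blocks can have the same label only if their cyclic distance is at most $b$. There are $qb$ such pairs. For each pair, exclude every offending assignment by one clause. This takes at most $qb\,4^b\le dn/2$ clauses.

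Under a uniformly random assignment, the probability that all labels are distinct is the permanent of the matrix

$$A_{ij}=2^{-b}\binom{b}{(j-i)\bmod q}.$$

This matrix is doubly stochastic. By the Egorychev–Falikman theorem [Ego81, Fal81], every doubly stochastic $q\times q$ matrix has permanent at least $q!/q^q\ge e^{-q}$. So there are at least $2^{qb}e^{-q}$ models.

Now fix the last $b$ blocks to their most frequent assignment among these models, using $b^2$ unit clauses. At least $2^{qb-b^2}e^{-q}$ models remain, and for large $n$ there are at most $dn$ clauses in total.

In each remaining model the labels form a permutation of $0,\dots,q-1$. Therefore

$$\sum_i v_i=q\cdot|\{i:\ i+v_i\ge q\}| .$$

The right side depends only on the last $b$ blocks. All remaining models thus have the same size, so all are minimal.

Write each clause as a disjunctive rule without negation, allowing an empty head. The answer sets are then the minimal models. Since $b^2=o(n/b)$ and $b\sim\frac12\log d$, their number is as claimed. ∎

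## 7 Discussion and conclusions

We showed that exponential savings in computing stable models do not require short clauses. It suffices to bound the number of negated literals per clause, or the number of clauses per atom. For width 2 the result is exact for every $n$ and every size of model. For disjunctive programs with $dn$ clauses, the saving in the exponent is $\Theta(n/\log d)$ throughout the range of Theorem 12.

The results fall short in three respects.

First, we have not determined the optimal base for any $t\ge3$. In particular, we neither prove nor refute that 3-programs have $O(10^{n/5})$ stable models, which would match the construction of [LT02]. The method of Section 4 inspects one violated clause at a time and makes no use of the total length of clauses. We do not claim that it is competitive with methods designed for 3-programs, or that the constant $1.1$ is best possible.

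Second, for nondisjunctive programs the savings in Theorems 11 and 12 differ by a factor of order $\log\log d$. Our disjunctive construction does not close this gap, because it gives no acyclic derivation of the true atoms.

Third, our listing algorithms are randomized, whereas those of [LT02] are deterministic. We leave open whether programs of width 2 admit a deterministic listing algorithm with running time $O^*(3^{n/3})$.
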